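\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Subdiffusive ratchets]{Subdiffusive ratchets: the generalized Langevin equation with power-law memory in a driven periodic potential}
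\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Langevin equation (GLE) with a memory kernel decaying like $t^{-\alpha}$, $0<\alpha\le 1$, is a standard model for a subdiffusive particle in a viscoelastic fluid. We study it far from equilibrium, in a spatially periodic force that varies in time, as in a flashing or rocking ratchet. For the strongly damped equation on the line, with periodic or stationary ergodic driving, we prove that there is a stall force $f_*$ such that, under any constant applied force $h$, the position satisfies $x(t)/M(t)\to f_*+h$ almost surely. Here $M$ is the creep function of the fluid, which is of order $t^\alpha$ (of order $t/\log t$ if $\alpha=1$). Transport is therefore exactly linear in the load and independent of the initial history. For an arbitrary time dependence of the force, we show that the fluctuations about the mean agree to leading order with those of a free particle driven by the same noise. They converge to fractional Brownian motion, and the Einstein relation holds at any distance from equilibrium. Finally, $f_*$ tends to zero for slow unbiased driving, and it has the sign of the memoryless current when the memory is weak. The proofs use no invariant measure. They rest on the fact that a jump of one period can be produced by a Cameron--Martin shift of the thermal noise.
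\end{abstract}

\maketitle

\section{Introduction}

A particle that diffuses in an asymmetric periodic potential begins to drift when the potential is switched on and off, or tilted back and forth, even though the applied force has mean zero. These two devices, the flashing and the rocking ratchet, are the basic models of molecular motors. In a viscous fluid they are well understood \cite{Mag,Rei}. The cytoplasm in which motors work is viscoelastic, however, and a passive particle in it is \emph{subdiffusive}: over a long range of times its mean squared displacement grows like $t^\alpha$ with $\alpha<1$.

Goychuk and his collaborators have simulated ratchets and motors in such fluids, using the generalized Langevin equation (GLE) with power-law memory \cite{G10,G12,KG12,GK13,KG13,GKM}. They report behavior that has no viscous counterpart. The mean displacement grows like $t^\alpha$. Its prefactor is linear in an applied load, so that the useful work is a parabolic function of the load. The spreading about the mean appears insensitive to the potential, as it does without driving \cite{G09}. And a rocking ratchet stops working when it is driven slowly, although slow driving is effective in a viscous fluid.

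The closest rigorous results concern the GLE at equilibrium. The mean squared displacement of a free particle was determined in \cite{MN,DN}. When the kernel is a finite sum of exponentials, Ottobre and Pavliotis \cite{OP} proved that motion in a static periodic potential is diffusive on large scales; see also \cite{PSV}. Glatt-Holtz, Herzog, McKinley and Nguyen \cite{GHMN} treated power-law kernels through an infinite-dimensional Markovian system. In a confining potential they constructed the Gibbs measure and proved its uniqueness for $\alpha>1$. Herzog, Mattingly and Nguyen \cite{HMN} later obtained a uniqueness theorem for $\alpha>1/2$. Ratchets are among the problems that motivate \cite{GHMN}, but we know of no theorem about them when the memory is not integrable.

In this paper we prove all four of the numerical observations above for the strongly damped GLE on the line. The results hold for every $\alpha\in(0,1]$, and the driving need not be weak.

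\subsection{The model and the main question}

We set $k_BT=1$. In a viscous fluid, a ratchet is described by
\begin{equation}\label{eq:markov}
m\ddot x+\gamma\dot x=f(t,x)+a+\sqrt{2\gamma}\,\dot W_0 ,
\end{equation}
where $f$ is periodic in $x$ and $a$ is a constant applied force. The choice $f=-\zeta(t)\Phi'(x)$ gives a flashing ratchet, and $f=-\Phi'(x)+A(t)$ gives a rocking ratchet. The particle has an asymptotic velocity $V(a)$, which is in general a nonlinear function of $a$, and its effective diffusivity depends on $f$.

In a viscoelastic fluid the equation becomes
\begin{equation}\label{eq:gle}
m\ddot x+\gamma\dot x+\int_0^tK(t-s)\dot x(s)\,ds=f(t,x(t))+h(t)+F(t)+\sqrt{2\gamma}\,\dot W_0(t).
\end{equation}
Here $F$ is a centered stationary Gaussian process, independent of $W_0$, with $\E[F(t)F(s)]=K(|t-s|)$. The deterministic force $h$ contains the load and the initial history. If the velocity $v=\dot x$ is prescribed at negative times, with $\int_{-\infty}^0K(-s)|v(s)|\,ds<\infty$, then
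\[
h(t)=a-\int_{-\infty}^0K(t-s)v(s)\,ds
\]
is bounded and tends to $a$. When $f=0$, a unit force displaces the particle by about $M(t)\asymp t^\alpha$ in time $t$, and the thermal fluctuations have size $\sqrt{2M(t)}$.

The main question is whether $x(t)/M(t)$ has a limit when $f\ne0$, and whether that limit remembers the past. Two tools of the equilibrium theory are missing. First, there is no formula for a stationary state. Second, the remote past is not a small perturbation, because a particle that has traveled a distance $M(t)$ feels a restoring force of order one from its own history. The asymptotic couplings of \cite{GHMN,HMN}, in which the force due to the past dies out, are therefore not available.

Section~\ref{sec:results} states the assumptions and results. Section~\ref{sec:wp} gives well-posedness and a comparison principle. Section~\ref{sec:response} contains the central estimate, on the linear response of the driven particle. We apply it to the fluctuations in Section~\ref{sec:fluct} and to the stall force in Section~\ref{sec:stall}. Section~\ref{sec:sign} determines the stall force in two limits, and Section~\ref{sec:disc} lists what remains open.

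\section{Notation and precise statement of results}\label{sec:results}

We write $\phi*\varphi(t)=\int_0^t\phi(t-s)\varphi(s)\,ds$ and $\phi_s(t)=\phi(t-s)\one\{t\ge s\}$. A hat denotes the Laplace transform, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$ with $2\le p<\infty$, and $\phi\sim\varphi$ means that $\phi/\varphi\to1$ at infinity.

\begin{assumption}\label{as:K}
$K(t)=\sum_{k\ge1}c_ke^{-\lambda_kt}$ with $c_k,\lambda_k>0$, $\sum_kc_k<\infty$ and $\sup_k\lambda_k<\infty$. Moreover, $K$ is regularly varying at infinity with index $-\alpha$, where $0<\alpha\le1$, and $I(t):=\int_0^tK\to\infty$.
\end{assumption}

This covers the subdiffusive and critical kernels of \cite{GHMN}, for which $c_k=k^{-1-\alpha\beta}$ and $\lambda_k=k^{-\beta}$. Let $W_0,W_1,\dots$ be independent two-sided Brownian motions. Let $\F_s$ be generated by their increments up to time $s$, and put $\E_s=\E[\,\cdot\,|\F_s]$. We realize the noise as
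\[
F(t)=\sum_{k\ge1}\sqrt{2c_k\lambda_k}\int_{-\infty}^te^{-\lambda_k(t-s)}\,dW_k(s),\qquad \xi=F+\sqrt{2\gamma}\,\dot W_0 .
\]
With this choice, \eqref{eq:gle} is the Markovian system of \cite{GHMN} with $-\Phi'$ replaced by $f+h$.

\begin{assumption}\label{as:f}
The force $f$ is bounded and measurable. For each $t$, the function $f(t,\cdot)$ is $C^1$ and $1$-periodic, and $|\partial_xf|\le L$ for a constant $L>0$. The constants $m\ge0$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:damp}
4m\kappa\le\gamma^2,\qquad\text{where }\kappa=K(0)+L .
\end{equation}
\end{assumption}

\begin{remark}
Condition \eqref{eq:damp} says that the motion is strongly damped, as it is for microparticles and motors. In the overdamped case $m=0$ it is no restriction, and every term containing $mv$ is then omitted. Some of the simulations cited above use larger masses, and we make no claim about those.
\end{remark}

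\begin{assumption}\label{as:drive}
Either $f$ is periodic in $t$, or $t\mapsto f(t,\cdot)$ is a stationary ergodic process, independent of the noise, that satisfies Assumption~\ref{as:f} with deterministic bounds.
\end{assumption}

Unless we say otherwise, $\E$ averages over the thermal noise only. The initial data $x(0)=x_0$ and $v(0)=v_0$ are deterministic, and $h$ is bounded and measurable.

The \emph{creep function} $M$ of the fluid is defined by
\begin{equation}\label{eq:chi}
\gamma\chi+K*\chi=1,\qquad M(t)=\int_0^t\chi(s)\,ds .
\end{equation}
We will see in Lemma~\ref{lem:chi} that
\begin{equation}\label{eq:M}
M(t)\sim\frac{t}{\Gamma(1+\alpha)\Gamma(2-\alpha)\,I(t)} .
\end{equation}
If $K(t)\sim ct^{-\alpha}$, then $M(t)\sim\frac{\sin\pi\alpha}{c\pi\alpha}\,t^\alpha$ for $\alpha<1$, and $M(t)\sim t/(c\log t)$ for $\alpha=1$.

Our main result is the following law of transport.

\begin{theorem}\label{thm:transport}
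Suppose that Assumptions~\ref{as:K}, \ref{as:f} and~\ref{as:drive} hold. There is a constant $f_*$, depending only on $m,\gamma,K$ and the law of $f$, with the following property. For almost every realization of $f$ (for $f$ itself in the periodic case), for all $x_0,v_0$, and for every $h$ that has a limit $h_\infty$ at infinity,
\[
\lim_{t\to\infty}\frac{x(t)}{M(t)}=f_*+h_\infty\qquad\text{almost surely and in every }L^p .
\]
Moreover, $t^{-1}\int_0^tf(s,x(s))\,ds\to f_*$ in $L^2$, whatever the value of $h_\infty$.
\end{theorem}

We call $f_*$ the \emph{stall force}. Against a load $h=-a$, the ratchet performs the work $(a(f_*-a)+o(1))M(t)$, which is largest at half the stall force.

The second result needs no assumption on how $f$ depends on time. Let
\[
Y(t)=\int_0^t\chi(t-r)\xi(r)\,dr
\]
be the position of the free overdamped particle driven by the same noise.

\begin{theorem}\label{thm:fluct}
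Suppose that Assumptions~\ref{as:K} and~\ref{as:f} hold.
\begin{itemize}
\item[(a)] For every $p$,
\[
\Big\|\sup_{t\le T}|x(t)-\E x(t)-Y(t)|\Big\|_p=o\big(\sqrt{M(T)}\big)\qquad\text{as }T\to\infty .
\]
The processes $t\mapsto(x(Tt)-\E x(Tt))/\sqrt{2M(T)}$ converge in law in $C([0,\infty))$ to standard fractional Brownian motion with Hurst index $\alpha/2$.
\item[(b)] We have $\Var x(t)=2M(t)(1+o(1))$, and adding a constant $a$ to $h$ changes $\E x(t)$ by $aM(t)(1+o(1))$. Both error terms are bounded in terms of $m,\gamma,K,L$ and $t$ alone.
\end{itemize}
\end{theorem}

Part (b) is the Einstein relation, with the same mobility as for a free particle. The driving thus enters the leading asymptotics only through the number $f_*$. Our last result gives information about this number.

\begin{theorem}\label{thm:sign}
Suppose that Assumptions~\ref{as:K}, \ref{as:f} and~\ref{as:drive} hold.
\begin{itemize}
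\item[(a)] Let $f$ be $1$-periodic in $t$. As $\omega\to0$, the stall force of $f(\omega t,x)$ tends to $\int_0^1\!\int_0^1f\,dx\,dt$.
\item[(b)] Fix $m,\gamma$ and $f$, and let $V(a)$ be the asymptotic velocity of \eqref{eq:markov}. Then $\dist(-f_*,\{V=0\})\to0$ as $K(0)\to0$, uniformly over kernels that satisfy Assumption~\ref{as:K}. In particular, if $V(0)\ne0$ and $K(0)$ is small enough, then $f_*$ is nonzero and has the sign of $V(0)$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $m=0$. By rescaling, the force $nf(n^2t,nx)$ with kernel $K$ is equivalent to the force $f$ with kernel $n^{-2}K(t/n^2)$. Hence any ratchet that works in a viscous fluid also works in any given fluid satisfying Assumption~\ref{as:K}, once it is made small and fast enough. Remark~\ref{rem:example} gives an explicit example.
\end{remark}

The idea of the proofs is as follows. Because $f$ is periodic, we know exactly how the particle responds to one special force, namely the force that makes it slip by one period at time $s$ and then holds it there. At late times this force is $K(t-s)$, whatever $f$ may be. By the fluctuation-dissipation relation, the tail of this force is a small Cameron--Martin shift of the noise. The known nonlinear response can therefore be traded for the linear response to $K$, at the price of an error that is local in time. The comparison principle lets us remove that error when $K$ is not integrable.

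The comparison principle is a version of Middleton's no-passing rule \cite{Mid}, in the second-order form of Baesens and MacKay \cite{BM}. Comparing two monotone perturbations by a change of measure recalls the method of Aizenman and Grimmett \cite{AG}. The conclusion resembles the invisibility of the integers in long-range discrete Gaussian chains \cite{Gar}.

\section{Well-posedness and comparison}\label{sec:wp}

Let $g$ be the fundamental solution of $m\partial_t^2+\gamma\partial_t+\kappa$, and put $\psi(t)=\kappa\int_0^tg$. By \eqref{eq:damp} the characteristic roots are real and negative. So $g$ is nonnegative and decays exponentially, $\psi$ increases from $0$ to $1$, and
\begin{equation}\label{eq:psi}
m\psi''+\gamma\psi'=\kappa(1-\psi),\qquad 1-\psi=mg'+\gamma g\ge\tfrac12\gamma g .
\end{equation}
The inequality holds because $e^{\gamma t/2m}g(t)$ is increasing when $m>0$.

Add a locally integrable force $\phi$ to the right side of \eqref{eq:gle}, and integrate by parts in the memory term. The equation becomes
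\begin{equation}\label{eq:volterra}
x=x_0(1-\psi+g*K)+mv_0g+g*\big[Lx+f(\cdot,x)+|K'|*x+h+\xi+\phi\big].
\end{equation}
The term $g*\xi$ is defined pathwise by integration by parts. By a solution we mean a continuous solution of \eqref{eq:volterra}. Define
\[
K^\sharp=K*\psi'+(\kappa+L)(1-\psi).
\]
This function is bounded. Since $\psi'$ is a probability density with an exponential tail, $K^\sharp\sim K$.

\begin{proposition}\label{prop:comp}
For every noise path and every $\phi$, equation \eqref{eq:volterra} has a unique solution $x[\phi]$. Write $x=x[0]$.
\begin{itemize}
\item[(a)] If $\phi\le\varphi$, then $x[\phi]\le x[\varphi]$.
\item[(b)] If $x^0$ solves the same equation with $x_0=v_0=0$, then $|x-x_0-x^0|\le3+2m|v_0|/\gamma$.
\item[(c)] For every $s\ge0$ we have $x[K_s]\le x+\psi_s\le x[K^\sharp_s]$ and $x[-K_s]\ge x-1$.
\end{itemize}
Parts \emph{(a)} and \emph{(b)} also hold for $K=0$.
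\end{proposition}

\begin{proof}
The right side of \eqref{eq:volterra} is a Lipschitz Volterra map, and it is nondecreasing in $x$. Picard iteration gives existence and uniqueness, and it shows that the solution is nondecreasing in the inhomogeneous term. This proves (a).

Adding an integer to $x_0$ adds the same integer to the solution, so in (b) we may assume that $x_0\in[0,1)$. Let $n$ be the least integer with $n\ge1+2m|v_0|/\gamma$. By \eqref{eq:psi}, the inhomogeneous term lies between those for the data $(\pm n,0)$. Hence $|x-x^0|\le n$, and (b) follows.

For (c), the first identity in \eqref{eq:psi} shows that $x+\psi_s=x[e]$, where $e$ vanishes before time $s$ and afterwards equals
\[
e=\big(\kappa(1-\psi)+K*\psi'\big)_s+f(\cdot,x)-f(\cdot,x+\psi_s).
\]
By periodicity, the last difference is at most $L(1-\psi)_s$ in absolute value. Since $K*\psi'\ge K\psi$ and $K(0)\ge K$, we obtain $K_s\le e\le K^\sharp_s$. Now (a) gives the first claim. The second follows by applying the first with $\xi-K_s$ in place of $\xi$.
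\end{proof}

We next collect the properties of $\chi$. The facts about regular variation used in this paper (Karamata's theorems, the monotone density theorem and Potter's bounds) are in \cite[Chapter~1]{BGT}.

\begin{lemma}\label{lem:chi}
The function $\chi$ is smooth on $[0,\infty)$ and completely monotone, with $\chi(0)=1/\gamma$ and $\chi(\infty)=0$. Formula \eqref{eq:M} holds, $t\chi(t)\sim\alpha M(t)$, and
\begin{equation}\label{eq:chibounds}
|\chi'|\le C\chi,\qquad\chi''(t)\le\frac{CM(1+t)}{(1+t)^3},\qquad M(t)(\gamma+I(t))\le Ct .
\end{equation}
\end{lemma}

\begin{proof}
The function $1/\hat\chi(\zeta)=\gamma\zeta+\sum_kc_k\zeta/(\zeta+\lambda_k)$ is a complete Bernstein function, so its reciprocal is a Stieltjes function \cite[Theorem~7.3]{SSV}. Thus $\chi$ is completely monotone, and $\chi(\infty)=1/(\gamma+I(\infty))=0$. It is smooth because $K$ is.

Karamata's Tauberian theorem gives $\hat K(\zeta)\sim\Gamma(2-\alpha)I(1/\zeta)$ as $\zeta\to0$, and then \eqref{eq:M}. The last bound in \eqref{eq:chibounds} follows, and the monotone density theorem gives $t\chi\sim\alpha M$. Differentiating \eqref{eq:chi} yields $\gamma\chi'\ge-K(0)\chi$. For the bound on $\chi''$, write $\chi$ as a mixture of exponentials and use $\lambda^2e^{-\lambda t}\le Ct^{-3}\int_0^te^{-\lambda u}du$.
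\end{proof}

To separate the past from the future, we introduce the total impulse
\[
B(t)=\int_0^t\big(f(u,x(u))+h(u)+\xi(u)\big)\,du-m(v(t)-v_0).
\]
Integrating \eqref{eq:gle} gives $\gamma(x-x_0)+K*(x-x_0)=B$. Hence, for $0\le s\le t$, we have $x(t)=y^s(t)+Q(s,t)$, where
\begin{equation}\label{eq:split}
y^s(t)=x_0+\int_0^s\chi(t-u)\,dB(u),\qquad Q(s,t)=\int_s^t\chi(t-u)\,dB(u).
\end{equation}
The path $y^s$ is smooth and $\F_s$-measurable, and $y^s(s)=x(s)$. An integration by parts gives
\begin{equation}\label{eq:ydot}
\dot y^s(s+w)=-\int_0^\infty\chi''(w+u)\big[B(s)-B((s-u)^+)\big]\,du .
\end{equation}

\begin{lemma}\label{lem:apriori}
There is a constant $C$, depending only on $p,m,\gamma,K,v_0$ and the suprema of $|f|$ and $|h|$, such that
\[
m\|v(t)\|_p\le C,\qquad\|\dot y^s(s+w)\|_p\le C\chi(w),\qquad\|Q(s,t)\|_p\le C(1+M(t-s)).
\]
If $t-s\le1$, then $\|x(t)-x(s)\|_p\le C\sqrt{t-s}$.
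\end{lemma}

\begin{proof}
Let $m>0$. Then $v=mv_0R+R*(f+h+\xi)$, where
\[
\hat R=\frac1{m\zeta+\gamma+\hat K}=\frac{\gamma^{-1}+\widehat{\chi'}}{(1+m\zeta/\gamma)(1+\hat q)},\qquad\hat q=\frac{m\zeta}{1+m\zeta/\gamma}\,\widehat{\chi'} .
\]
We have $q\in L^1$ because $\chi'\in L^1$. The function $1+\hat q$ has no zero in $\{\operatorname{Re}\zeta\ge0\}$, because $\hat q(0)=0$ and $\operatorname{Re}\hat K\ge0$. By the Paley--Wiener theorem \cite[Chapter~2, Theorem~4.1]{GLS}, $1/(1+\hat q)$ is then the transform of a finite measure. So $R$ is the convolution of an exponential with a finite measure, and $R\in L^1\cap L^\infty$. This bounds $\|v(t)\|_p$.

It follows, for all $m\ge0$, that $\|B(t)-B(s)\|_p\le C(1+t-s)$. Inserting this in \eqref{eq:ydot} gives $\|\dot y^s(s+w)\|_p\le C(|\chi'(w)|+\chi(w))\le C\chi(w)$. With $\ell=t-s$,
\[
Q(s,t)=\chi(\ell)\big(B(t)-B(s)\big)-\int_0^\ell\chi'(u)\big(B(t)-B(t-u)\big)\,du ,
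\]
which gives the bound on $Q$. The last claim follows from the velocity bound if $m>0$. If $m=0$, it follows from this formula and the bound on $\dot y^s$, since then $\|B(t)-B(t-u)\|_p\le C\sqrt u$ for $u\le1$.
\end{proof}

\section{Linear response far from equilibrium}\label{sec:response}

Fix $t>0$. Linearizing \eqref{eq:volterra} shows that
\[
\frac{d}{d\theta}\Big|_{\theta=0}x[\theta\phi](t)=\int_0^tJ(r)\phi(r)\,dr ,
\]
where the response function $J$ solves the adjoint equation
\[
J(r)=g(t-r)+\int_r^tg(u-r)\Big[\big(L+\partial_xf(u,x(u))\big)J(u)+\int_u^t|K'(w-u)|J(w)\,dw\Big]du .
\]
Thus $0\le J\le Ce^{Ct}$, and
\begin{equation}\label{eq:Jbound}
J(r)\le g(t-r)+\int_r^tg_1(w-r)J(w)\,dw,\qquad g_1=2Lg+g*|K'| .
\end{equation}
The monotone density theorem gives $r|K'(r)|\sim\alpha K(r)$. So $g_1$ is bounded and $g_1/K\to0$.

For $0\le s\le t$ and a bounded function $\phi$, define
\[
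\Lambda_s(\phi)=\E_s\int_s^t\phi(r-s)J(r)\,dr .
\]
The statements in this section hold almost surely, with constants that depend only on $m,\gamma,K$ and $L$. The proofs are conditional on $\F_s$, so they remain valid if an $\F_s$-measurable force is added to $h$.

For the free overdamped particle we have $J(r)=\chi(t-r)$, and \eqref{eq:chi} says that $\gamma J(s)+\Lambda_s(K)=1$. The goal of this section is to show that the same identity holds asymptotically for every $f$.

\begin{proposition}\label{prop:key}
There is a bounded nonincreasing function $\eta$ with $\eta(\infty)=0$ such that, for $0\le s\le t$,
\[
\big|\gamma\,\E_sJ(s)+\Lambda_s(K)-1\big|\le\eta(t-s),\qquad\E_sJ(s)\le\eta(t-s).
\]
\end{proposition}

We first record the form in which this will be used. For a $C^1$ path $z$ on $[s,\infty)$, let
\[
\D^sz(r)=\gamma\dot z(r)+\int_s^rK(r-u)\dot z(u)\,du\quad\text{for }r\ge s,
\]
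and let $\D^sz(r)=0$ for $r<s$. Put $\rho=\chi*\eta$. Then $\rho\le\eta(0)M$. Also $\rho(\ell)\le\eta(0)\ell'/\gamma+\eta(\ell')M(\ell)$ for every $\ell'$, so $\rho=o(M)$.

\begin{corollary}\label{cor:response}
If $z$ is $\F_s$-measurable, then
\begin{equation}\label{eq:response}
\big|\E_sx[\D^sz](t)-\E_sx(t)-(z(t)-z(s))\big|\le\int_s^t|\dot z(r)|\,\eta(t-r)\,dr .
\end{equation}
Furthermore,
\begin{equation}\label{eq:mass}
\Big|\E_s\int_s^tJ(r)\,dr-M(t-s)\Big|\le\rho(t-s).
\end{equation}
\end{corollary}

\begin{proof}
By Fubini's theorem and the tower property,
\[
\E_s\int_s^tJ\,\D^sz\,dr=\int_s^t\dot z(r)\,\E_s\big[\gamma\,\E_rJ(r)+\Lambda_r(K)\big]\,dr .
\]
The bracket is within $\eta(t-r)$ of $1$. Choosing $z=M_s$, for which $\D^sz=1$ on $[s,\infty)$, gives \eqref{eq:mass}. For \eqref{eq:response}, apply the identity to $x[\theta\D^sz]$ and integrate over $\theta\in[0,1]$.
\end{proof}

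Proposition~\ref{prop:key} rests on two inequalities, which are proved at the end of the section. It matters that $c_0$ in the first one does not depend on $\eps$.

\begin{lemma}\label{lem:upper}
For every $\ell_0>0$ there is $c_0>0$ with the following property. For every $\eps\in(0,1)$ there is $\ell_1$ such that
\[
(1-\eps)\Lambda_s(K\one_{[\ell_1,\infty)})+c_0\Lambda_s(K\one_{[0,\ell_0]})\le1 .
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
For every $\eps\in(0,1)$ there are $\ell_2$ and $C_2$ such that the function $K^+=K+C_2\one_{[0,\ell_2]}$ satisfies
\[
\Lambda_s(K^+)\ge(1-\eps)\psi(t-s).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Apply Lemma~\ref{lem:upper} once with $\eps=1/2$, and once more with $\ell_0$ equal to the resulting $\ell_1$. This gives $\Lambda_s(K)\le C$.

The main step is to prove that, for every $\ell_0$,
\begin{equation}\label{eq:head}
\Lambda_s(K\one_{[0,\ell_0]})\to0\qquad\text{uniformly as }t-s\to\infty .
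\end{equation}
Fix $\eps$, and take $c_0,\ell_1$ and $K^+$ from the two lemmas. We claim that there is a probability density $\pi$, supported in a bounded interval $[0,N]$, such that
\begin{equation}\label{eq:pi}
\pi*K^+\le(1+\eps)K\one_{[\ell_1,\infty)} .
\end{equation}
Choose $\theta\in(0,1)$ with $(1-\theta)^{-\alpha}<1+\eps/2$. By regular variation, there are $N_0\ge\ell_1$ and $C_\theta$ such that, for $r\ge N_0$,
\[
K^+((1-\theta)r)\le(1+\tfrac\eps2)K(r),\qquad\int_0^rK^+\le2I(r),\qquad\frac{K(\theta r)}{I(\theta r)}\le C_\theta\frac{K(r)}{I(r)} .
\]
Set $\pi=Z^{-1}(K/I)\one_{[N_0,N]}$ with $Z=\log(I(N)/I(N_0))$. Then $\pi*K^+$ vanishes on $[0,N_0]$. For $r\ge N_0$, split $\int\pi(w)K^+(r-w)\,dw$ at $w=\theta r$. Since $K^+$ and $K/I$ are nonincreasing,
\[
\pi*K^+(r)\le(1+\tfrac\eps2)K(r)+2C_\theta Z^{-1}K(r).
\]
Because $K$ is not integrable, $Z\to\infty$ as $N\to\infty$. This proves \eqref{eq:pi}.

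Now let $t-s\ge N$. Apply Lemma~\ref{lem:lower} at time $s+w$, take $\E_s$, and integrate against $\pi(w)$. We obtain
\[
(1-\eps)\psi(t-s-N)\le\Lambda_s(\pi*K^+)\le(1+\eps)\Lambda_s(K\one_{[\ell_1,\infty)}).
\]
Lemma~\ref{lem:upper} then gives
\[
c_0\Lambda_s(K\one_{[0,\ell_0]})\le1-\frac{(1-\eps)^2}{1+\eps}\,\psi(t-s-N).
\]
The limit of the right side is at most $3\eps$. Since $c_0$ does not depend on $\eps$, \eqref{eq:head} follows.

Together with $\Lambda_s(K)\le C$, \eqref{eq:head} shows that $\Lambda_s(\phi)\to0$ uniformly whenever $\phi$ is bounded and $\phi/K\to0$. Hence, by \eqref{eq:Jbound}, $\E_sJ(s)\le g(t-s)+\Lambda_s(g_1)$ is bounded and tends to zero. In the same way, the parts of the two lemmas that are supported on bounded intervals disappear in the limit. The lemmas then give $\limsup\Lambda_s(K)\le1$ and $\liminf\Lambda_s(K)\ge1$, respectively.
\end{proof}

It remains to prove the lemmas. Let $u=(u_k)_{k\ge0}\in L^2([0,\infty);\ell^2)$. Adding $u_k(\cdot-s)$ to $\dot W_k$ after time $s$ adds to $\xi$ the force $\phi_s$, where
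\[
\phi(r)=\sqrt{2\gamma}\,u_0(r)+\sum_{k\ge1}\sqrt{2c_k\lambda_k}\int_0^re^{-\lambda_k(r-w)}u_k(w)\,dw .
\]
We say that $u$ \emph{realizes} $\phi$. The variable $W(u)=\sum_k\int_s^\infty u_k(r-s)\,dW_k(r)$ is Gaussian with variance $\|u\|^2$, and it is independent of $\F_s$. For a functional $G\ge0$ of the noise, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
\E_sG(\xi+\phi_s)=\E_s\big[G(\xi)e^{W(u)-\|u\|^2/2}\big],\qquad\E_sG(\xi)=\E_s\big[G(\xi+\phi_s)e^{-W(u)-\|u\|^2/2}\big].
\end{equation}

A bounded function with compact support is realized by the white noise alone. To realize the tail of $K$ we use the slow modes. For $\delta>0$, set
\[
u_0=0,\qquad u_k(w)=\alpha^{-1}\sqrt{c_k\lambda_k/2}\;e^{-\lambda_kw}\,\one\{\lambda_k\le\delta\}.
\]
This shift realizes
\[
\Theta^\delta(r)=\frac1\alpha\sum_{\lambda_k\le\delta}c_k\lambda_kr\,e^{-\lambda_kr},\qquad\text{and}\qquad\|u\|^2=\frac1{4\alpha^2}\sum_{\lambda_k\le\delta}c_k\to0\quad\text{as }\delta\to0 .
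\]
For fixed $\delta$ we have $\Theta^\delta\sim r|K'|/\alpha\sim K$. Also $\Theta^\delta\le r|K'|/\alpha$ everywhere, and $\sup\Theta^\delta\to0$ as $\delta\to0$. Consequently
\begin{equation}\label{eq:Theta}
\limsup_{\delta\to0}\ \sup_{r\ge0}\ \Theta^\delta(r)/K(r)\le1 .
\end{equation}
In the next two proofs we write $X(\phi)=x[\phi_s](t)$.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $a=(1-\eps/3)\Theta^\delta$ and $b=\frac12K\one_{[0,\ell_0]}$. They are realized by orthogonal shifts $u$ and $u'$. Take $\delta$ so small that $a+b\le K$ and $e^{-\|u\|^2/2}\ge1-\eps/3$. By Proposition~\ref{prop:comp},
\[
X(a+b)-X(-a-b)\le2 .
\]
Differentiate $X$ along the segments that join $-a-b$, $-a$, $a$ and $a+b$. Then apply the first formula in \eqref{eq:CM}, pairing each shift with its negative. This gives
\begin{align*}
2\ \ge\ &\int_0^1\E_s\Big[2\cosh\big(W(\theta u)\big)e^{-\|\theta u\|^2/2}\int_s^tJa_s\,dr\Big]d\theta\\
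&+\int_0^1\E_s\Big[2\cosh\big(W(u+\theta u')\big)e^{-\|u+\theta u'\|^2/2}\int_s^tJb_s\,dr\Big]d\theta .
\end{align*}
Since $J\ge0$ and $\cosh\ge1$, it follows that
\[
1\ge(1-\tfrac\eps3)\Lambda_s(a)+\tfrac12e^{-\|u'\|^2/2}\Lambda_s(b).
\]
Finally, choose $\ell_1$ so that $\Theta^\delta\ge(1-\eps/3)K$ on $[\ell_1,\infty)$. The lemma holds with $c_0=\frac14e^{-\|u'\|^2/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $\eps'>0$. Choose $r_0>0$ so that two independent standard Gaussian variables are both at most $r_0$ with probability at least $1-\eps'$. Let $u$ realize $a=(1+\eps')\Theta^\delta$. Take $\delta$ so small that $\Theta^\delta\le(1+\eps')K$ and $\exp(r_0\|u\|+\|u\|^2/2)\le1+\eps'$.

Since $K^\sharp\sim\Theta^\delta$, there is $\ell_2$ such that $K^\sharp\le a+b$, where $b=(\sup K^\sharp)\one_{[0,\ell_2]}$. Let $u'$ realize $b$ through the white noise, and let
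\[
\mathcal E=\{W(u)\le r_0\|u\|,\ W(u')\le r_0\|u'\|\}.
\]
By Proposition~\ref{prop:comp}, $X(a+b)-X(0)\ge\psi(t-s)$. Hence
\[
(1-\eps')\psi(t-s)\le\E_s\big[\one_{\mathcal E}(X(a)-X(0))\big]+\E_s\big[\one_{\mathcal E}(X(a+b)-X(a))\big].
\]
Differentiate along both segments, and use the second formula in \eqref{eq:CM}. On $\mathcal E$, the factor $\exp(W(w)+\|w\|^2/2)$ is at most $1+\eps'$ for $w=\theta u$, and it is at most a constant $C$ for $w=u+\theta u'$. Therefore
\[
(1-\eps')\psi(t-s)\le(1+\eps')\Lambda_s(a)+C\Lambda_s(b)\le(1+\eps')^3\Lambda_s(K)+C\Lambda_s(b).
\]
The lemma follows by taking $\eps'$ small.
\end{proof}

\section{Fluctuations}\label{sec:fluct}

We prove Theorem~\ref{thm:fluct} in three steps. We first bound the variance of $x(t)$ by that of $Y(t)$, with the sharp constant. We then bound the increments of $x-\E x$, which gives tightness. Finally, we compute the covariance of $x(t)$ and $Y(t)$.

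\begin{proposition}\label{prop:var}
We have $\Var x(t)\le(2+o(1))M(t)$. For $0\le s\le t$,
\[
\|x(t)-\E_sx(t)\|_p\le C\sqrt{M(t-s)},\qquad\|x(t)-\E x(t)\|_p\le C\sqrt{M(t)} .
\]
The constant and the error term depend only on $m,\gamma,K,L$ and $p$.
\end{proposition}

\begin{proof}
Let $j(r)=\E_rJ(r)$ for $r\in[0,t]$, and let $j=0$ elsewhere. Put
\[
A_k(r)=\E_r\int_0^\infty e^{-\lambda_ku}j(r+u)\,du .
\]
The variable $x(t)$ is a Lipschitz functional of the noise with derivative $J$. The Clark--Ocone formula \cite[Section~1.3]{Nua} gives, for $-\infty\le s\le t$,
\[
x(t)-\E_sx(t)=\sqrt{2\gamma}\int_s^tj\,dW_0+\sum_{k\ge1}\sqrt{2c_k\lambda_k}\int_s^tA_k\,dW_k ,
\]
where $\E_{-\infty}=\E$.

The maps $(S_uy)(r)=\E_ry(r+u)$ form a strongly continuous contraction semigroup on the Hilbert space of square integrable adapted processes on $(s,\infty)$. The process $A_k$ is its resolvent at $\lambda_k$, applied to $j$. The generator is dissipative, so $\lambda_k\|A_k\|^2\le\langle j,A_k\rangle$. This remains true after $j$ is multiplied by the indicator of an event in $\F_s$. Also $\sum_kc_kA_k(r)=\Lambda_r(K)$ for $r\in[0,t]$. We conclude that
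\begin{equation}\label{eq:var}
\Var(x(t)\,|\,\F_s)\le2\,\E_s\int_{s^+}^tj(r)\big(\gamma j(r)+\Lambda_r(K)\big)\,dr\le2\,\E_s\int_{s^+}^tj(r)\big(1+\eta(t-r)\big)\,dr .
\end{equation}
By \eqref{eq:mass}, this is at most $CM(t-s^+)$. Since $j\le\eta(0)$, for every $\ell'$ we have
\[
\E\int_0^tj(r)\eta(t-r)\,dr\le\eta(0)^2\ell'+C\eta(\ell')M(t).
\]
Together with \eqref{eq:mass}, this proves the first claim.

For the moments, consider the continuous martingale $r\mapsto\E_rx(t)$ on $[s,t]$. By \eqref{eq:var}, the conditional expectation of its remaining quadratic variation is at most $CM(t-s^+)$ at every time. Iterated conditioning bounds the $n$th moment of the total quadratic variation by $n!\,(CM(t-s^+))^n$. The Burkholder--Davis--Gundy inequality completes the proof.
\end{proof}

The next lemma compares the particle with one that is restarted at time $s$. For a $C^1$ path $z$, let $X^s[z]$ be the solution of \eqref{eq:gle} started from rest at the origin at time $s$, with the memory integral taken over $[s,t]$ and with the additional force $\D^sz$. Because the noise is stationary, all the preceding estimates apply to $X^s[z]$.

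\begin{lemma}\label{lem:restart}
For every deterministic $z$,
\[
\big|\E_sQ(s,t)-\E_sX^s[z](t)+z(t)-z(s)\big|\le C(1+m|v(s)|)+\int_s^t|\dot y^s(r)-\dot z(r)|\,\eta(t-r)\,dr .
\]
\end{lemma}

\begin{proof}
The path that equals $x$ on $[0,s]$ and $y^s$ afterwards solves the free overdamped equation with impulse $B(\cdot\wedge s)$. Hence, for $t>s$,
\[
\D^sy^s(t)=-\int_0^sK(t-u)\,dx(u).
\]
So after time $s$, the process $x$ solves the same equation as $X^s[y^s]$, with initial data $(x(s),v(s))$. Proposition~\ref{prop:comp}(b) gives $|x-x(s)-X^s[y^s]|\le C(1+m|v(s)|)$. Now apply \eqref{eq:response} to $X^s[z]$ and the path $y^s-z$.
\end{proof}

We write $\wt Z=Z-\E Z$ for a centered variable. The following argument absorbs a small multiple of the quantity to be bounded, as in the large-scale regularity theory of Avellaneda and Lin \cite{AL}.

\begin{proposition}\label{prop:incr}
For $0\le s\le t$ we have $\|\wt x(t)-\wt x(s)\|_p\le C\sqrt{M(t-s)}$.
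\end{proposition}

\begin{proof}
Write $\ell=t-s$ and $\sigma(\ell)=\sqrt{M(1+\ell)}$. For $\ell\le1$ the claim is contained in Lemma~\ref{lem:apriori}. Fix $T$, and let $\nu$ be the least constant such that
\[
\|\wt Q(s,t)\|_p\le\nu\,\sigma(t-s)\qquad\text{for all }0\le s\le t\le T .
\]
It is finite by Lemma~\ref{lem:apriori}.

By \eqref{eq:chi}, $B(t)-B(s)=\gamma Q(s,t)+\int_s^tK(t-r)Q(s,r)\,dr$. So \eqref{eq:chibounds} gives
\[
\|\wt B(t)-\wt B(s)\|_p\le C\nu\,(1+\ell)/\sigma(\ell).
\]
The right side increases with $\ell$, because $M$ is concave. Insert this bound in \eqref{eq:ydot}, and use \eqref{eq:chibounds} and Karamata's theorem. Since $\sigma$ has index $\alpha/2\in(0,1)$, we find
\begin{equation}\label{eq:ycentered}
\|\dot y^s(s+w)-\E\dot y^s(s+w)\|_p\le C\nu\int_w^\infty\frac{\sigma(u)}{(1+u)^2}\,du\le C\nu\,\frac{\sigma(w)}{1+w},
\end{equation}
and also $\int_0^\ell\sigma(w)(1+w)^{-1}dw\le C\sigma(\ell)$.

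Apply Lemma~\ref{lem:restart} with $z=\E y^s$. Both $Q-\E_sQ=x(t)-\E_sx(t)$ and $\E_sX^s[z](t)-\E X^s[z](t)$ have norm at most $C\sigma(\ell)$, by Proposition~\ref{prop:var}. Hence
\[
\|\wt Q(s,t)\|_p\le C\sigma(\ell)+C\nu\int_0^\ell\frac{\sigma(w)}{1+w}\,\eta(\ell-w)\,dw .
\]
For every $\ell'$, the integral is at most $C\ell'+C\eta(\ell')\sigma(\ell)$, so it is $o(\sigma(\ell))$. Thus there is $\ell_*$, independent of $T$, such that the last term is at most $\frac12\nu\sigma(\ell)$ for $\ell\ge\ell_*$. For $\ell\le\ell_*$, Lemma~\ref{lem:apriori} bounds $\|\wt Q\|_p$ by a constant.

It follows that $\nu\le C+\nu/2$, so $\nu$ is bounded uniformly in $T$. Since $x(t)-x(s)=Q(s,t)+\int_s^t\dot y^s$, the claim follows from \eqref{eq:ycentered}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
The noise has covariance $2\gamma\delta(r-r')+K(|r-r'|)$. We use Gaussian integration by parts, and we split the double integral into the regions $r<r'$ and $r>r'$, sharing the delta function equally. This gives
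\begin{align*}
\Cov(x(t),Y(t))&=\int_0^t\E J(r)\,(\gamma\chi+K*\chi)(t-r)\,dr\\
&\qquad+\int_0^t\chi(t-r')\,\E\big[\gamma J(r')+\Lambda_{r'}(K)\big]\,dr' .
\end{align*}
By \eqref{eq:chi}, \eqref{eq:mass} and Proposition~\ref{prop:key}, each of the two terms is $M(t)(1+o(1))$. The same computation for $Y$ gives
\begin{equation}\label{eq:covY}
\Cov(Y(s),Y(t))=M(s)+M(t)-M(|t-s|).
\end{equation}
Combining these with Proposition~\ref{prop:var}, we obtain
\[
\Var\big(x(t)-Y(t)\big)\le(2-4+2+o(1))M(t)=o(M(t)).
\]
This proves the first claim in (b). The second is \eqref{eq:response} with $s=0$ and $z=aM$.

By Proposition~\ref{prop:incr}, \eqref{eq:covY} and Potter's bounds, for $T\ge1$ the increments of $\wt x(T\cdot)/\sqrt{M(T)}$ and $Y(T\cdot)/\sqrt{M(T)}$ on a compact interval have $L^p$ norm at most $C|t-s|^{\alpha/4}$, for every $p$. By Kolmogorov's criterion both families are tight, and their suprema are bounded in every $L^p$. Their difference tends to zero at each fixed time, so it tends to zero uniformly, in probability and in $L^p$. Finally, \eqref{eq:covY} and the regular variation of $M$ show that $Y(T\cdot)/\sqrt{2M(T)}$ converges to fractional Brownian motion with Hurst index $\alpha/2$.
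\end{proof}

\section{Existence of the stall force}\label{sec:stall}

In view of Theorem~\ref{thm:fluct}, it remains to find the asymptotics of $\E x(t)$. We will show that the mean force in any long time window is nearly independent of everything that happened before the window. The ergodic theorem for the driving then does the rest.

Take $h=0$ and $x_0=v_0=0$ for now, and define
\[
\bar f(r)=\E f(r,x(r)),\qquad U(s,\ell)=\E X^s[0](s+\ell).
\]
The number $U(s,\ell)$ depends on the driving only through the restriction of $f(s+\cdot,\cdot)$ to $[0,\ell]$.

\begin{proposition}\label{prop:window}
There is a function $\rho_1=o(M)$, depending only on $m,\gamma,K,L$ and $\sup|f|$, such that for all $s,\ell\ge0$,
\[
\Big|\int_0^\ell\chi(\ell-u)\bar f(s+u)\,du-U(s,\ell)\Big|\le\rho_1(\ell).
\]
\end{proposition}

\begin{proof}
The function $\chi$ has bounded variation and $m\E v$ is bounded. So the integral differs from $\E Q(s,s+\ell)$ by at most a constant. Take expectations in Lemma~\ref{lem:restart} with $z=0$, and use $\E|\dot y^s(s+w)|\le C\chi(w)$. The claim follows with $\rho_1=C(1+\rho)$.
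\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
By Birkhoff's theorem, or by periodicity, for almost every realization of $f$ and every integer $\ell$,
\[
\frac1T\int_0^TU(s,\ell)\,ds\to\bar U(\ell).
\]
Here $\bar U(\ell)$ is the average of $U(0,\ell)$ over the law of $f$, or over its phase. Now average Proposition~\ref{prop:window} over $s\in[0,T]$. Since $\bar f$ is bounded, every limit point of $T^{-1}\int_0^T\bar f$ lies within $\rho_1(\ell)/M(\ell)$ of $\bar U(\ell)/M(\ell)$. Letting $\ell\to\infty$, we see that there is a deterministic constant $f_*$ with
\begin{equation}\label{eq:fstar}
\lim_{T\to\infty}\frac1T\int_0^T\bar f(r)\,dr=f_*,\qquad\Big|f_*-\frac{\bar U(\ell)}{M(\ell)}\Big|\le\frac{\rho_1(\ell)}{M(\ell)} .
\end{equation}

Next, by \eqref{eq:split},
\[
\frac{\E x(t)}{M(t)}=\int_0^1\frac{t\chi(t(1-u))}{M(t)}\,\bar f(tu)\,du+o(1).
\]
The first factor in the integral is a probability density that converges pointwise to $\alpha(1-u)^{\alpha-1}$, by Lemma~\ref{lem:chi}. It therefore converges in $L^1(0,1)$. The second factor converges to $f_*$ weakly-$*$ in $L^\infty(0,1)$, by \eqref{eq:fstar}. Hence $\E x(t)/M(t)\to f_*$.

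General initial data change $x$ by a bounded amount, by Proposition~\ref{prop:comp}(b). Adding the force $h$ changes $\E x(t)$ by $\int_0^1\!\int_0^t\E J_\theta(r)h(r)\,dr\,d\theta$, where $J_\theta$ is the response function under the force $\theta h$. We have $0\le\E J_\theta\le\eta(0)$, and $\int_0^t\E J_\theta=M(t)(1+o(1))$ uniformly in $\theta$. So the change is $(h_\infty+o(1))M(t)$.

By Theorem~\ref{thm:fluct}, $\|\sup_{t\le T}|\wt x(t)|\|_p\le C\sqrt{M(T)}$ for $T\ge1$. The Borel--Cantelli lemma along $T=2^n$ now gives $x(t)/M(t)\to f_*+h_\infty$ almost surely, and the convergence also holds in $L^p$.

Finally, $B=\gamma(x-x_0)+K*(x-x_0)$ and $t=\gamma M+K*M$. Since $I(t)=o(t)$, it follows that $B(t)/t\to f_*+h_\infty$ in $L^2$. The noise and the velocity contribute $o(t)$ to $B(t)$ in $L^2$, which proves the last claim.
\end{proof}

\section{The sign of the stall force}\label{sec:sign}

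Throughout this section $h=0$, and $x_0=v_0=0$ unless stated otherwise.

\begin{proof}[Proof of Theorem~\ref{thm:sign}(a)]
First suppose that $f=-\Phi'(x)$, with $\Phi$ periodic and independent of time. Draw $x_0$ from the density proportional to $e^{-\Phi}$ on $[0,1]$, and draw $v_0$ from $\mathcal N(0,1/m)$, independently of each other and of the noise. If $m>0$ and $K$ is a finite sum of exponentials, then the Markovian system for $x$ modulo $1$, $v$ and the memory variables is in its Gibbs state; see \cite{OP} and \cite[Section~2]{GHMN}. So $\E v\equiv0$ and $\E x(t)=\E x_0$. This identity passes to infinite sums and to $m=0$, because solutions of \eqref{eq:volterra} depend continuously on the coefficients over finite times. By Proposition~\ref{prop:comp}(b), $|U(0,\ell)|\le C$.

A general time-independent force has the form $-\Phi'+A$ with $A=\int_0^1f\,dx$. By \eqref{eq:response}, it satisfies
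\[
|U(0,\ell)-AM(\ell)|\le C+|A|\rho(\ell).
\]

Now consider $f(\omega t,x)$, and fix $\ell$. Translations are continuous in $L^1(\rbb/\mathbb Z;C(\rbb/\mathbb Z))$. By Gronwall's inequality, as $\omega\to0$ the number $\bar U(\ell)$ therefore converges to the average, over $\vartheta\in[0,1]$, of $U(0,\ell)$ for the frozen force $f(\vartheta,\cdot)$. The bound in \eqref{eq:fstar} is uniform in $\omega$, so
\[
\limsup_{\omega\to0}\Big|f_*-\int_0^1\!\!\int_0^1f\,dx\,dt\Big|\le\frac{\rho_1(\ell)+C+C\rho(\ell)}{M(\ell)} .
\]
The right side tends to zero as $\ell\to\infty$.
\end{proof}

The estimates of Section~\ref{sec:response} are not uniform as $K(0)\to0$, so part (b) needs a different argument. It uses the fact that the memory force can only dissipate energy.

\begin{proof}[Proof of Theorem~\ref{thm:sign}(b)]
In this proof $\E$ also averages over the driving, or over its phase. We assume that $K(0)\le1$, and the constants do not depend on $K$.

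\emph{Step 1: the memoryless velocity.} Let $\ell\,V_\ell(s,a)$ be the displacement over $[s,s+\ell]$ of the solution of \eqref{eq:markov} started from rest at the origin at time $s$. It is stationary in $s$ and nondecreasing in $a$. By Proposition~\ref{prop:comp}(b), the displacement is additive over consecutive intervals, up to an error that is bounded in $L^2$. The mean ergodic theorem therefore gives $V_\ell(0,a)\to V(a)$ in $L^2$, together with
\begin{equation}\label{eq:V}
|V(a)-\E V_\ell(0,a)|\le C/\ell\qquad\text{locally uniformly in }a .
\end{equation}
So $V$ is continuous and nondecreasing, and $|\gamma V(a)-a|\le\sup|f|$. Its zero set is a nonempty compact interval. Fix $a_1<a<a_2$ with $V(a_1)<V(a)=0<V(a_2)$. It suffices to prove that $\dist(-f_*,[a_1,a_2])\to0$.

\emph{Step 2: bounds on the memory force.} Extend $x$ by zero to negative times, and define
\[
H(t)=-\int_0^tK(t-u)\,dx(u),\qquad\bar H(s)=\frac1\ell\int_s^{s+\ell}H,\qquad\Delta_\ell(s)=x(s+\ell)-x(s).
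\]
For a process $Z$, write $\av{Z}^2=\limsup_{T\to\infty}T^{-1}\int_0^T\E Z^2$. By Lemma~\ref{lem:apriori}, the quantities below are finite for each fixed $K$.

We have $\ell\bar H(s)=-\int_0^\infty K(u)\Delta_\ell(s-u)\,du$. Since $K(|\cdot|)$ is positive definite,
\begin{equation}\label{eq:passive}
\int_{-\ell}^T\bar H(s)\Delta_\ell(s)\,ds\le0 .
\end{equation}
If $m>0$, positive definiteness and It\^o's formula for $v^2$ similarly give $m\av{v}\le C$. Integrating \eqref{eq:gle} over a window gives
\begin{equation}\label{eq:balance}
\gamma\Delta_\ell(s)+m\big(v(s+\ell)-v(s)\big)=\ell\bar H(s)+\int_s^{s+\ell}(f+\xi)\,dr .
\end{equation}
Multiplying by $\Delta_\ell(s)$ and using \eqref{eq:passive}, we get $\av{\Delta_\ell}\le C(1+\ell)$. Then \eqref{eq:balance} gives $\av{\bar H}\le C$ for $\ell\ge1$.

Moreover, $\E x(t)=o(t)$, so the time average of $\E\Delta_\ell$ tends to zero. By \eqref{eq:balance} and \eqref{eq:fstar}, the time average of $\E\bar H$ tends to $-f_*$. Finally, $H=-K(0)x+|K'|*x$, and so
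\[
\av{H(\cdot+u)-H}\le2K(0)\av{\Delta_u}\le CK(0)(1+u).
\]

\emph{Step 3: freezing the memory force.} On $[s,s+\ell]$, the process $x$ solves \eqref{eq:markov} with the constant force replaced by $H+F$. Recall that $\E F^2=K(0)$. Gronwall's inequality, Proposition~\ref{prop:comp}(b) and Step~2 give
\[
\av{\ell^{-1}\Delta_\ell-V_\ell(\cdot,\bar H(\cdot))}\le C/\ell+C_\ell\sqrt{K(0)} .
\]
Let $c=\min(|V(a_1)|,V(a_2))$, and let $e_\ell(s)$ be the largest of the three errors $|V_\ell(s,\cdot)-V|$ at $a_1$, $a$ and $a_2$. By monotonicity, for every real $b$,
\[
(b-a)V_\ell(s,b)\ge c\,\dist(b,[a_1,a_2])-|b-a|\,e_\ell(s).
\]
Put $b=\bar H(s)$ and average over time. By \eqref{eq:passive}, the upper limit of the time average of $\E[(\bar H-a)\Delta_\ell]$ is at most zero. The Cauchy--Schwarz and Jensen inequalities now yield
\[
c\,\dist(-f_*,[a_1,a_2])\le C\Big(\|e_\ell(0)\|_2+\frac1\ell+C_\ell\sqrt{K(0)}\Big).
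\]
Let $K(0)\to0$, and then $\ell\to\infty$.
\end{proof}

\begin{remark}\label{rem:example}
The slowly rocked ratchet of Magnasco \cite{Mag} is an unbiased example with $V(0)\ne0$. For $m=0$ and the static force $-\Phi'+A$, the memoryless velocity is \cite{Rei}
\[
V_0(A)=\frac{1-e^{-A}}{\gamma\int_0^1\Xi(y)e^{-Ay}\,dy},\qquad\Xi(y)=\int_0^1e^{\Phi(x+y)-\Phi(x)}\,dx .
\]
Let the tilt alternate between $A$ and $-A$. By \eqref{eq:V}, as the period grows, $V(0)$ tends to $\frac12(V_0(A)+V_0(-A))$. Now $-V_0(-A)$ is given by the same formula with $\Xi(-y)$ in place of $\Xi(y)$. So the limit is nonzero for all but a discrete set of $A$, unless $\Xi$ is even. For $\Phi=\eps(\sin2\pi x+\sin4\pi x)$, the odd part of $\Xi$ is nonzero at order $\eps^3$. For this ratchet, the two parts of Theorem~\ref{thm:sign} show that weak memory preserves the current at any fixed long period, whereas for any fixed kernel the stall force disappears as the period tends to infinity.
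\end{remark}

\section{Discussion}\label{sec:disc}

We have shown that a strongly damped ratchet in a subdiffusive fluid behaves, on large scales, like a free particle pulled by a constant force $f_*$. This force does not depend on the load or on the initial history, and the fluctuations are those of the fluid at equilibrium. The non-integrability of $K$ enters most visibly in \eqref{eq:pi}, where it removes the local effect of the potential from the linear response.

Our proofs need the comparison principle, and so they are limited to one dimension and to the range \eqref{eq:damp}. With weak damping, a driven particle can move against a small applied force even in a viscous fluid \cite{MKTLH}. We do not know whether the stall force is still unique in that regime, or in higher dimensions. Motor models whose switching rates depend on the position also fall outside our assumptions.

Within the present setting, three questions remain. First, we have proved an ergodic theorem for the force, but not for a general periodic function of the position. Second, for random driving the centering in Theorem~\ref{thm:fluct} is conditional on the driving, and we have not estimated the fluctuations of this conditional mean. Third, we have not identified the correction to $\E x(t)\approx(f_*+h_\infty)M(t)$. A formal argument, in which the potential acts as an additional viscous drag, suggests a correction of order $t^{2\alpha-1}$. If that is right, the correction would exceed the fluctuations when $\alpha>2/3$.

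\end{document}
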